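# Uniform in time propagation of chaos from a single Gaussian step

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Durmus, Eberle, Guillin and Zimmer on uniform in time propagation of chaos with non-convex confinement, with the same distance, interaction threshold and rates. No coupling of processes is constructed. We differentiate the transport distance between the two laws, using an exact formula for the cost of reflecting one Gaussian measure onto another. The cut-offs, the regularisation of the norm and the Itô–Tanaka formula all disappear, and one hypothesis of the original theorem turns out to be redundant.

## 1. The theorem

Let $V,W\in C^2(\mathbb R^d)$, and put $b=-\nabla V$ and $K=-\nabla W$. We compare the particle system $X=(X^1,\dots,X^N)$ with $N$ independent copies $Y=(Y^1,\dots,Y^N)$ of the McKean–Vlasov process:

$$
\begin{aligned}
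dX^i_t&=\Big(b(X^i_t)+\frac1N\sum_{j=1}^N K(X^i_t-X^j_t)\Big)dt+\sqrt2\,dB^i_t, & X_0&\sim\mu^{\otimes N},\\
dY^i_t&=\big(b(Y^i_t)+K*\nu_t(Y^i_t)\big)dt+\sqrt2\,d\bar B^i_t, & Y_0&\sim\nu^{\otimes N}.
\end{aligned}
$$

Here $\nu_t=\mathcal L(Y^i_t)$, and $B,\bar B$ are standard Brownian motions in $(\mathbb R^d)^N$, independent of the initial values. The hypotheses and definitions are those of [DEGZ].

**(H1)** There is a continuous $\kappa:[0,\infty)\to\mathbb R$ with $\liminf_{r\to\infty}\kappa(r)>0$ such that, for all $x,y$,

$$\langle\nabla V(x)-\nabla V(y),x-y\rangle\ge\kappa(|x-y|)\,|x-y|^2 .$$

(The arXiv text of [DEGZ] misprints this inequality as "$\le$"; it is used there as written here.) With $\kappa_-=\max(-\kappa,0)$, define

$$R_0=\inf\{s\ge0:\kappa(r)\ge0\ \ \forall r\ge s\},\qquad R_1=\inf\{s\ge R_0:s(s-R_0)\kappa(r)\ge8\ \ \forall r\ge s\},$$

$$\varphi(r)=\exp\Big(-\frac14\int_0^r s\kappa_-(s)\,ds\Big),\qquad \Phi(r)=\int_0^r\varphi,\qquad \frac1c=\int_0^{R_1}\frac\Phi\varphi,$$

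$$g(r)=1-\frac c2\int_0^{r\wedge R_1}\frac\Phi\varphi,\qquad f(r)=\int_0^r\varphi g .$$

**(H2)** $W$ is even, and there is $\eta\in(0,c)$ such that $|\nabla W(x)-\nabla W(y)|\le\eta f(|x-y|)$ for all $x,y$.

Let $\mathcal W_f$ and $\mathcal W_{\ell^1(f)}$ be the Kantorovich distances for the metrics $f(|x-y|)$ on $\mathbb R^d$ and $\frac1N\sum_i f(|x^i-y^i|)$ on $(\mathbb R^d)^N$.

**Theorem.** *Assume (H1) and (H2), and let $\mu,\nu$ have finite second moments. For all $t\ge0$ and $N\ge1$,*

$$
\mathcal W_f\big(\mathcal L(X^1_t),\nu_t\big)\le
\mathcal W_{\ell^1(f)}\big(\mathcal L(X_t),\nu_t^{\otimes N}\big)\le
e^{-2(c-\eta)t}\,\mathcal W_f(\mu,\nu)+\frac{C\eta}{2(c-\eta)\sqrt N},
$$

*where*

$$C^2=2\max\Big(\int|y|^2\,\nu(dy),\ \frac Ac\Big),\qquad A=d+\sup_x\big(\langle x,b(x)\rangle+|b(x)|+3c|x|^2\big)<\infty .$$

Thus $C$ depends only on the dimension, the confinement and the second moment of $\nu$.

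We use two standard background facts.

* The drifts are locally Lipschitz and one-sided Lipschitz in space, and Lipschitz in the law. Hence both equations have unique strong solutions with second moments bounded on compact time intervals [W, Theorem 2.1]. In particular, the $X^i$ all have the same law.
* On a Polish metric space, the Kantorovich distance satisfies the triangle inequality and is attained by some coupling [V, Theorem 4.1 and Chapter 6].

## 2. Previous work and what is new

**Known results.** Uniform in time propagation of chaos was proved under convexity assumptions by Malrieu [M] and by Cattiaux, Guillin and Malrieu [CGM]. The theorem above is the main theorem of Durmus, Eberle, Guillin and Zimmer [DEGZ]. They also assume fourth moments, and one of two further conditions: either $\langle\nabla W(x)-\nabla W(y),x-y\rangle$ is bounded below, or $\eta<m_V/2$, where

$$\langle\nabla V(x)-\nabla V(y),x-y\rangle\ge m_V|x-y|^2-M_V\quad\text{for all }x,y.\tag{1}$$

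Their proof uses Eberle's function $f$ and his approximate componentwise reflection coupling [E]. It is the simplest earlier proof of the statement that I know. Liu, Wu and Zhang [LWZ] use a different cost function and need only second moments, but keep the same coupling. The extensions in [GLM, BH] use couplings of the same kind.

Other methods give different statements. Huang [H] combines a Duhamel formula, gradient estimates and a reflection coupling, under a different smallness condition and with different constants. Salem [Sa] studies the dissipation of $\mathcal W_2$ for a double-well confinement. Lacker and Le Flem [LL] obtain sharp entropy rates for marginals under a logarithmic Sobolev inequality.

**What is new.** The difficulty in [DEGZ] lies on the diagonal. When $X^i$ meets $Y^i$, the direction of reflection is undefined, and the interaction pulls the pair apart again. To handle this, that proof needs:

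1. a coupled SDE mixing reflected and synchronous noise through cut-offs at a scale $\delta$, its well-posedness, and Lévy's characterisation to identify its marginals;
2. a semimartingale decomposition of $|X^i-Y^i|$, obtained by a second regularisation and a limit of stochastic integrals;
3. the Itô–Tanaka formula;
4. control of the cut-off errors as $\delta\to0$.

The proof below needs none of these. In their place is one identity: two Gaussian laws with covariance $2hI$ and means at distance $r$ can be coupled at cost exactly

$$\mathbb E f(r+\sqrt{8h}\,G),\qquad G\sim\mathcal N(0,1),$$

*provided $f$ is extended as an odd function*. The odd extension is $C^2$ near $0$, so Taylor's formula applies on the diagonal as it does elsewhere. What we need in exchange is the integrability of $\nabla V$ along the solutions. This comes from the usual second moment computation, which is our only use of stochastic calculus.

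As a by-product, the extra condition of [DEGZ] is automatic: (1) always holds with $m_V=4c$.

**Credit for the ingredients.** The Gaussian mirror coupling is classical [LR, HS], and Eberle and Majka [EM] applied it to Euler schemes. The odd extension is the method of images. Differentiating a transport cost in time is an established idea [BGG, ACJ], used for propagation of chaos in [Sa] and, on finite time intervals, by Lim and Teoh [LT]. Inequality (2) is Eberle's [E] and is reproved here. The variance computation in Step 3 is the classical one [Sz]. The contribution is the way these are combined, which to my knowledge gives a new proof.

## 3. Two preliminary estimates

On $[0,\infty)$, $f'=\varphi g$ is nonincreasing with values in $(0,1]$. So $f$ is increasing, concave, subadditive and 1-Lipschitz there, and $f\le\Phi$. **From now on, $f(-r)=-f(r)$.**

Differentiation gives

$$4f''(r)=-r\kappa_-(r)f'(r)-2c\Phi(r)\quad(0\le r<R_1),\qquad f''(r)=0\quad(r>R_1).$$

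In particular $f''(0)=0$. Thus $f\in C^1(\mathbb R)$, and $f''$ is bounded and continuous except for jumps at $\pm R_1$. At these two points we let $f''$ be the larger one-sided limit, so that $f''$ is upper semicontinuous.

**Lemma 1.** *We have $\kappa\ge4c$ on $(R_1,\infty)$, and*

$$4f''(r)-r\kappa(r)f'(r)\le-2cf(r)\qquad\text{for all } r\ge0.\tag{2}$$

*Proof.* For $r<R_1$, (2) follows from the formula for $f''$ and $f\le\Phi$. For $r>R_1$ we have $f'(r)=\varphi(R_0)/2$ and $R_1(R_1-R_0)\kappa(r)\ge8$. Since $\Phi$ is concave and $\varphi$ is constant on $[R_0,\infty)$,

$$\frac1c\ge\frac{(R_1-R_0)\Phi(R_1)}{2\varphi(R_0)},\qquad f(r)\le\Phi(r)\le\frac{r\,\Phi(R_1)}{R_1}.$$

Hence $2cf(r)\le \frac{4r\varphi(R_0)}{R_1(R_1-R_0)}\le r\kappa(r)f'(r)$, which is (2). At $R_1$, take one-sided limits.

Finally, $\Phi(s)\ge s\varphi(s)$ gives $1/c\ge R_1^2/2$. So $\kappa(r)\ge8/R_1^2\ge4c$ for $r>R_1$. ∎

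**Lemma 2.** *The constant $A$ is finite. If $Z$ is one of the processes $X^i,Y^i$, then for all $T\ge0$,*

$$\mathbb E|Z_T|^2\le\max\big(\mathbb E|Z_0|^2,A/c\big),\qquad\int_0^T\mathbb E|b(Z_t)|\,dt<\infty .$$

*Proof.* By (H1) and Lemma 1, (1) holds with $m_V=4c$ and some finite $M_V$. Given $x$, choose a unit vector $u$ with $\langle b(x),u\rangle=-|b(x)|$. Then

$$\langle x,b(x)\rangle+|b(x)|=\langle b(x),x-u\rangle\le\langle b(u),x-u\rangle+M_V-4c|x-u|^2 .$$

The right side is $-4c|x|^2+O(1+|x|)$, so $A<\infty$.

Write $dZ_t=(b(Z_t)+k_t)\,dt+\sqrt2\,dB_t$. By (H2), $K(0)=0$ and $|K(z)|\le c|z|$. Minkowski's inequality gives $\|k_t\|_{L^2}\le2c\|Z_t\|_{L^2}$, and so $\mathbb E\langle Z_t,k_t\rangle\le2c\,\mathbb E|Z_t|^2$. By Itô's formula and the definition of $A$,

$$d\big(e^{2ct}|Z_t|^2\big)+2e^{2ct}|b(Z_t)|\,dt\le2e^{2ct}\big(A+\langle Z_t,k_t\rangle-2c|Z_t|^2\big)dt+dM_t .$$

Here $M$ is a martingale, because second moments are locally bounded. Integrating and taking expectations,

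$$e^{2cT}\,\mathbb E|Z_T|^2+2\int_0^Te^{2ct}\,\mathbb E|b(Z_t)|\,dt\le\mathbb E|Z_0|^2+\frac Ac\big(e^{2cT}-1\big).$$

This gives both claims. ∎

## 4. One Gaussian step

For $h>0$ put $f_h(r)=\mathbb Ef(r+\sqrt{8h}\,G)$, where $G\sim\mathcal N(0,1)$.

**Lemma 3.** *For $p,q\in\mathbb R^d$ there is a coupling $(U,U')$ of $\mathcal N(p,2hI)$ and $\mathcal N(q,2hI)$, with law depending measurably on $(p,q)$, such that*

$$\mathbb Ef(|U-U'|)=f_h(|p-q|).$$

*Proof.* If $p=q$, take $U=U'$; indeed $f_h(0)=0$ because $f$ is odd. Otherwise let $\gamma_p,\gamma_q$ be the two densities, and put

$$e=\frac{p-q}{|p-q|},\qquad s(w)=\langle2w-p-q,e\rangle .$$

The reflection $w\mapsto w-s(w)e$ exchanges $\gamma_p$ and $\gamma_q$ and changes the sign of $s$. Also, $\gamma_p>\gamma_q$ exactly where $s>0$.

Leave the common mass $\gamma_p\wedge\gamma_q$ in place, and reflect $(\gamma_p-\gamma_q)_+$ onto $(\gamma_q-\gamma_p)_+$. Since $f$ is odd, the cost is

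$$\int_{s>0}f(s)(\gamma_p-\gamma_q)=\int_{s>0}f(s)\gamma_p+\int_{s<0}f(s)\gamma_p=\int f(s)\gamma_p .$$

Under $\gamma_p$, the variable $s$ has law $\mathcal N(|p-q|,8h)$. ∎

**Lemma 4.** *Let $x,y,a\in\mathbb R^d$, and put $r=|x-y|$ and $v=b(x)-b(y)+a$. Then*

$$Q_h:=\frac{f_h(|x-y+hv|)-f(r)}h$$

*satisfies $|Q_h|\le|v|+4\|f''\|_\infty$ and $\limsup_{h\downarrow0}Q_h\le-2cf(r)+|a|$.*

*Proof.* Put $r_h=|x-y+hv|$. Taylor's formula at $r_h$ and $\mathbb EG=0$ give

$$Q_h=\frac{f(r_h)-f(r)}h+8\,\mathbb E\Big[G^2\int_0^1(1-\theta)\,f''\big(r_h+\theta\sqrt{8h}\,G\big)\,d\theta\Big].$$

The first term is bounded in absolute value by $|v|$. Its upper limit is at most $-r\kappa(r)f'(r)+|a|$. For $r>0$ this follows from the chain rule and (H1), and for $r=0$ it holds because $v=a$.

The second term is bounded in absolute value by $4\|f''\|_\infty$. Its upper limit is at most $4f''(r)$, by Fatou's lemma and upper semicontinuity. Now apply (2). ∎

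## 5. Proof of the theorem

For $x\in(\mathbb R^d)^N$ write $\|x\|=\frac1N\sum_i|x^i|$. Let $\mathcal W(U,U')$ denote the $\mathcal W_{\ell^1(f)}$ distance between the *laws* of $U$ and $U'$, so that $\mathcal W(U,U')\le\mathbb E\|U-U'\|$. We derive a differential inequality for

$$D(t)=\mathcal W(X_t,Y_t).$$

**Step 1: freeze the drifts.** Write $dX_t=\alpha_t\,dt+\sqrt2\,dB_t$ and $dY_t=\beta_t\,dt+\sqrt2\,d\bar B_t$. The processes $\alpha,\beta$ have continuous paths. By Lemma 2, the functions $t\mapsto\mathbb E\|\alpha_t\|$ and $t\mapsto\mathbb E\|\beta_t\|$ are locally integrable. Almost every $t$ is a Lebesgue point of both; fix such a $t$.

As $h\downarrow0$, the average $h^{-1}\int_t^{t+h}\alpha_s\,ds$ tends to $\alpha_t$ almost surely. The upper limit of its expected norm is at most $\mathbb E\|\alpha_t\|<\infty$. By Scheffé's lemma it therefore converges in $L^1$. The same holds for $\beta$. The triangle inequality gives

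$$D(t+h)=\mathcal W\big(X_t+h\alpha_t+\sqrt{2h}\,\Gamma,\ Y_t+h\beta_t+\sqrt{2h}\,\Gamma\big)+o(h),\tag{3}$$

where $\Gamma$ is an independent standard Gaussian vector in $(\mathbb R^d)^N$.

**Step 2: couple the Gaussians.** Let the random pair $(x,y)$ be an optimal coupling of $\mathcal L(X_t)$ and $\nu_t^{\otimes N}$, so that $D(t)=\frac1N\sum_i\mathbb Ef(|x^i-y^i|)$. The difference of the $i$-th drifts, evaluated at $x$ and at $y$, is

$$v^i=b(x^i)-b(y^i)+a^i,\qquad a^i=\frac1N\sum_jK(x^i-x^j)-K*\nu_t(y^i).$$

It is integrable by the choice of $t$.

Given $(x,y)$, the two steps in (3), started from $x$ and $y$, are products of $N$ Gaussian laws with covariance $2hI$. Couple their $i$-th factors by Lemma 3, independently for each $i$. This gives

$$D(t+h)\le\frac1N\sum_i\mathbb Ef_h\big(|x^i-y^i+hv^i|\big)+o(h).$$

Subtract $D(t)$ and divide by $h$. By Lemma 4 and Fatou's lemma,

$$\limsup_{h\downarrow0}\frac{D(t+h)-D(t)}h\le-2cD(t)+\frac1N\sum_i\mathbb E|a^i|.\tag{4}$$

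**Step 3: bound the interaction.** Put $\xi^{ij}=K(y^i-y^j)-K*\nu_t(y^i)$. By (H2) and the subadditivity of $f$,

$$|a^i|\le\frac\eta N\sum_j\big(f(|x^i-y^i|)+f(|x^j-y^j|)\big)+\Big|\frac1N\sum_j\xi^{ij}\Big| .$$

For fixed $i$, the variables $\xi^{i1},\dots,\xi^{iN}$ are orthogonal in $L^2$. Indeed, given $y^i$, those with $j\ne i$ are independent and centred, and $\xi^{ii}$ is constant. For every $j$, including $j=i$, Jensen's inequality and Lemma 2 give

$$\mathbb E|\xi^{ij}|^2\le\eta^2\,\mathbb E\int|y^j-z|^2\,\nu_t(dz)\le2\eta^2\int|z|^2\,\nu_t(dz)\le C^2\eta^2 .$$

Hence $\frac1N\sum_i\mathbb E|a^i|\le2\eta D(t)+C\eta/\sqrt N$. Set $\lambda=2(c-\eta)$ and $\varepsilon=C\eta/\sqrt N$. Then (4) becomes

$$\limsup_{h\downarrow0}\frac{D(t+h)-D(t)}h\le-\lambda D(t)+\varepsilon\qquad\text{for almost every }t.\tag{5}$$

**Step 4: integrate.** Adding the same independent Gaussian vector to both members of a coupling does not change its cost. So the triangle inequality gives, for all $s\le t$,

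$$D(t)-D(s)\le\int_s^t\mathbb E\big(\|\alpha_u\|+\|\beta_u\|\big)\,du .$$

In particular $D$ is bounded on each interval $[0,T]$, and there the increments of $H(t)=e^{\lambda t}D(t)$ are also bounded above by those of an absolutely continuous function. Thus $H$ is the sum of an absolutely continuous function and a nonincreasing one. By Lebesgue's theorem on monotone functions, $H$ is differentiable almost everywhere and $H(T)-H(0)\le\int_0^TH'$.

By (5), $H'(t)\le\varepsilon e^{\lambda t}$ almost everywhere. Therefore

$$D(T)\le e^{-\lambda T}D(0)+\frac\varepsilon\lambda\big(1-e^{-\lambda T}\big).$$

A product coupling shows that $D(0)\le\mathcal W_f(\mu,\nu)$, which proves the second inequality of the theorem. The first holds because, in any coupling $(x,y)$ of $\mathcal L(X_T)$ and $\nu_T^{\otimes N}$, each pair $(x^i,y^i)$ is a coupling of $\mathcal L(X_T^1)$ and $\nu_T$. ∎

Since $f(r)\ge\varphi(R_0)r/2$ for $r\ge0$, multiplying the bound by $2/\varphi(R_0)$ gives the corollary of [DEGZ] for the usual distance $\mathcal W_1$.
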